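\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2^{\vee}\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ini}{in}
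\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\DS}{DS}

\title[Irreducibility of Atypical Characters]{Irreducibility of Atypical Characters of Basic Lie Superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the factorization of the characters of finite-dimensional simple modules over the Lie superalgebras $\gl(m|n)$, $\osp(m|2n)$, $D(2,1;a)$, $G(3)$ and $F(4)$. We prove that the character of every atypical simple module of dimension greater than one is an irreducible Laurent polynomial, and that it stays irreducible when arbitrary roots of the variables are adjoined. There is no restriction on the highest weight or on the degree of atypicality. This is the super analogue of the irreducibility theorems of Dvornicich--Zannier and Rajan. In particular, we obtain a converse to the Berele--Regev factorization of hook Schur polynomials.
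\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Classical Background}
The character of a simple module over a complex simple Lie algebra is a Laurent polynomial, and one may ask how it factors. In type $A$, this is a question about the Schur polynomials
\[
s_\kappa(x_1,\ldots,x_n)=\frac{\det\bigl(x_i^{\kappa_j+n-j}\bigr)}{\det\bigl(x_i^{n-j}\bigr)}.
\]
Dvornicich and Zannier \cite{DZ09} and Rajan \cite{Raj14} proved that $s_\kappa$ is irreducible over $\CC$ when $n\geq3$, $\kappa_1>\kappa_n=0$, and the integers $\kappa_j+n-j$ have no common divisor. The last condition cannot be omitted, as $s_{(n-1,\ldots,1,0)}=\prod_{i<j}(x_i+x_j)$. Rajan also proved irreducibility theorems for other root systems, in the ring of Weyl group invariants and after removing factors of Weyl denominator type. These results refine his earlier theorem \cite{Raj04} that a tensor product of non-trivial simple modules determines its factors. Their starting point is the Weyl character formula.

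\subsection{Characters of Basic Lie Superalgebras}
Throughout this paper, $\g$ is one of the complex Lie superalgebras
\begin{equation}\label{eq:list}
\begin{gathered}
\gl(m|n)\ \ (m+n\geq3),\qquad \fsl(m|n)\ \ (m\neq n),\qquad \osp(m|2n)\ \ (m\geq2),\\
D(2,1;a)\ \ (a\neq0,-1),\qquad G(3),\qquad F(4),
\end{gathered}
\end{equation}
where $m,n\geq1$. All modules are finite-dimensional. We fix a Cartan subalgebra $\h$ and denote by $\Delta=\Delta_{\bar0}\cup\Delta_{\bar1}$ the set of roots, by $W$ the Weyl group, and by $(-,-)$ the form on $\h^*$ induced by a non-degenerate invariant form on $\g$. A root $\beta$ is \emph{isotropic} if $(\beta,\beta)=0$. The character of a simple module $L$ is the element
\[
\ch L=\sum_{\mu}(\dim L_\mu)\,e^\mu
\]
of the group algebra $\CC[\h^*]$, whose units are the monomials $ce^\mu$ with $c\neq0$.

Choose a positive system, let $\rho$ be its Weyl vector, and let $\lambda$ be the highest weight of $L$. The module $L$ is \emph{typical} if $(\lambda+\rho,\beta)\neq0$ for every isotropic root $\beta$, and \emph{atypical} otherwise. This does not depend on the positive system. For typical modules, Kac obtained the following formula.

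\begin{thm}[{\cite{Kac78}}]\label{thm:Kac}
If $L$ is typical, then
\[
\ch L=\frac{\prod_{\alpha\in\Delta_{\bar1}^+}(e^{\alpha/2}+e^{-\alpha/2})}{\prod_{\alpha\in\Delta_{\bar0}^+}(e^{\alpha/2}-e^{-\alpha/2})}\sum_{w\in W}\sgn(w)e^{w(\lambda+\rho)}.
\]
In particular, $1+e^\beta$ divides $\ch L$ for every isotropic root $\beta$.
\end{thm}

Once these binomials are removed, what remains is a product of ordinary Weyl characters. Hence the new part of the factorization problem concerns atypical modules. Their characters are governed by Kazhdan--Lusztig type combinatorics, and there is no formula for them as simple as the one above.

The closest earlier work that we know of is due to Das and Pattanayak \cite{DP24}, who studied the analogue of the tensor product theorem of \cite{Raj04}. They treat typical modules and, under an additional hypothesis, singly atypical modules over $\fsl(m|n)$, $\osp(2|2n)$, $G(3)$ and $F(4)$, for which explicit character formulas are available. To our knowledge, the irreducible factors of atypical characters have not been determined.

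\subsection{Main Results}
We solve the factorization problem for all atypical modules over the superalgebras \eqref{eq:list}. Unlike in the classical case, no arithmetic condition on the highest weight appears.

\begin{thm}[Restated as Theorem~\ref{thm:irreducible}]\label{thm:main}
Let $L$ be a simple $\g$-module with $\dim L>1$. Then $\ch L$ is irreducible in $\CC[\h^*]$ if and only if $L$ is atypical.
\end{thm}

The factors excluded here are not assumed to be $W$-invariant, to have rational coefficients, or to have integral exponents. For instance, an atypical simple module is not a tensor product of two modules of dimension greater than one, even after restriction to $\h$.

For polynomial representations of $\gl(m|n)$, the theorem becomes a statement about the hook Schur polynomials $s_\kappa(x_1,\ldots,x_m|y_1,\ldots,y_n)$. Berele and Regev \cite[Theorem~6.20]{BR87} showed that $\prod_{i,j}(x_i+y_j)$ divides this polynomial when $\kappa_m\geq n$. We show that there are no other reducible cases.

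\begin{thm}[Restated as Theorem~\ref{thm:hook}]\label{thm:main-hook}
Let $m,n\geq1$, and let $\kappa$ be a non-empty partition with $\kappa_m<n$. For all positive integers $a_i,b_j$, the polynomial
\[
s_\kappa\bigl(x_1^{a_1},\ldots,x_m^{a_m}\big|y_1^{b_1},\ldots,y_n^{b_n}\bigr)
\]
is irreducible over $\CC$.
\end{thm}

The proof of Theorem~\ref{thm:main} uses no formula for atypical characters. It is based on the cancellation property of characters along isotropic roots, which underlies the description of the Grothendieck ring by Sergeev and Veselov \cite{SV11}. Known results on the Duflo--Serganova functor imply that every factor of an atypical character inherits this property. This forces the Newton polytope of every factor to have an edge in each isotropic direction, while no such edge of the character can be shared by two factors. We then argue by induction over Levi subalgebras. The use of leading coefficients to lower the rank goes back to \cite{Raj04,DZ09,Raj14}.

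In \S\ref{sec:preliminary}, we collect the facts about roots, faces of characters and the Duflo--Serganova functor that we need. In \S\ref{sec:balanced}, we show that a simple character is never a product of two non-units with the cancellation property. In \S\ref{sec:irreducibility}, we deduce Theorems~\ref{thm:main} and \ref{thm:main-hook}, and we give examples showing that Theorem~\ref{thm:main} fails for $\fsl(2|2)$ and for the queer Lie superalgebras.

\section{Preliminaries}\label{sec:preliminary}

\subsection{Roots and Bases}
Let $Q=\ZZ\Delta$ be the root lattice. By the \emph{rank} we always mean the rank of $Q$, which is at least two. For a non-isotropic root $\alpha$, even or odd, put
\[
\pair{\mu}{\alpha}=\frac{2(\mu,\alpha)}{(\alpha,\alpha)},\qquad s_\alpha(\mu)=\mu-\pair{\mu}{\alpha}\alpha .
\]
Every $\varphi\in\Hom(Q,\RR)$ that vanishes on no root defines a positive system. Its set $\Pi$ of simple roots is called a \emph{base}. We regard $\Pi$ as a graph in which distinct roots are adjacent when they are not orthogonal. For an isotropic $\beta\in\Pi$, the \emph{odd reflection} of $\Pi$ at $\beta$ is the base $r_\beta\Pi$ obtained by replacing $\beta$ by $-\beta$ and each neighbour $\alpha$ of $\beta$ by $\alpha+\beta$.

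The following facts are standard, or can be read off from the classification of the root systems (see \cite{Kac77,Mus12,CW12}).
\begin{enumerate}[label=(R\arabic*)]
\item\label{R:base} Every base $\Pi$ is a $\ZZ$-basis of $Q$, is connected, and contains an isotropic root. If $\alpha,\eta\in\Pi$ are distinct and $\alpha$ is non-isotropic, then $\pair{\eta}{\alpha}\in\ZZ_{\leq0}$.
\item\label{R:chain} Any two bases are joined by a sequence of odd reflections and of steps $\Pi\mapsto s_\alpha\Pi$ with $\alpha\in\Pi$ non-isotropic.
\item\label{R:isotropic} The isotropic roots span $\QQ Q$, and they form a connected graph under non-orthogonality. The only roots proportional to an isotropic root $\beta$ are $\pm\beta$. No root is orthogonal to all roots.
\item\label{R:Levi} For $S\subseteq\Pi$, let $\lf_S$ be the sum of $\h$ and the root spaces $\g_\alpha$ with $\alpha\in\ZZ S$. If $S$ is connected, contains an isotropic root, and $|S|\geq2$, then $\lf_S$ is the product of a member of \eqref{eq:list} and an abelian Lie algebra.
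\item\label{R:two} In rank two, $\Delta$ is the root system of $\fsl(2|1)$ or of $\osp(3|2)$. Unless $\g=\osp(3|2)$, some base contains two isotropic roots.
\end{enumerate}

From now on, $L$ is a simple $\g$-module. Once a base $\Pi$ is chosen, $\lambda$ denotes the corresponding highest weight. We have $\pair{\lambda}{\alpha}\in\ZZ_{\geq0}$ for every positive non-isotropic root $\alpha$. If $\beta\in\Pi$ is isotropic and $(\lambda,\beta)=0$, then $\lambda$ is also the highest weight for $r_\beta\Pi$.

\begin{lem}\label{lem:roots}
Let $\Pi$ be a base and let $\alpha\in\Pi$ be non-isotropic.
\begin{enumerate}
\item If $\beta,\eta\in\Pi$ are two distinct neighbours of $\alpha$ with $(\beta,\beta)=(\beta,\eta)=0$, then $\alpha+\beta$ is isotropic.
\item If $(\lambda,\alpha)\neq0$, and $\beta$ is a positive isotropic root with $(\lambda,\beta)=0$, then $\pair{\beta}{\alpha}\geq-1$.
\end{enumerate}
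\end{lem}

\begin{proof}
Put $k=-\pair{\beta}{\alpha}\in\ZZ$, so that $(\alpha+\beta,\alpha+\beta)=(1-k)(\alpha,\alpha)$. In (i) we have $k\geq1$, so in both cases it suffices to exclude $k\geq2$. If $k\geq2$, then $\alpha+\beta$ lies in the $\alpha$-string through $\beta$. It is therefore a positive non-isotropic root, and
\[
\pair{\mu}{(\alpha+\beta)}=\frac{\pair{\mu}{\alpha}}{1-k}\qquad\text{whenever }(\mu,\beta)=0.
\]
In (i), this number is positive for $\mu=\eta$, which contradicts \ref{R:base} for the base $r_\beta\Pi$. In (ii), it is negative for $\mu=\lambda$, which is also impossible.
\end{proof}

\subsection{Faces of Characters}\label{sec:faces}
We write $F\doteq G$ when $F$ and $G$ differ by a unit. Since the weights of $L$ lie in one coset of $Q$, we may fix
\[
\chi\in\CC[Q]\qquad\text{with}\qquad \chi\doteq\ch L .
\]
The ring $\CC[Q]$ is a unique factorization domain. By a \emph{divisor} we mean a divisor of $\chi$ in $\CC[Q]$, and by a \emph{prime} we mean an irreducible divisor, taken up to units. The group $W$ permutes the primes.

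For $\varphi\in\Hom(Q,\RR)$ and $0\neq F\in\CC[Q]$, let $\ini_\varphi F$ be the sum of the terms of $F$ whose exponents maximize $\varphi$. This operation is multiplicative, and
\begin{equation}\label{eq:perturb}
\ini_{\varphi+c\psi}F=\ini_\psi\ini_\varphi F\qquad\text{for all sufficiently small }c>0.
\end{equation}
If $\varphi$ vanishes on no root, then $\ini_\varphi\chi$ is a monomial, given by a highest weight.

Let $\Pi$ be a base, and put $t_\alpha=e^{-\alpha}$ for $\alpha\in\Pi$. Then $e^{-\lambda}\ch L$ is a polynomial in the $t_\alpha$ with constant term $1$. Hence every divisor $F$ has a unique associate $F_\Pi$ that is such a polynomial.

\begin{df}
For $S\subseteq\Pi$, let $F_S$ be the polynomial obtained from $F_\Pi$ by setting $t_\alpha=0$ for all $\alpha\notin S$. A root $\alpha\in\Pi$ is \emph{active} for $F$ if $F_{\{\alpha\}}\neq1$.
\end{df}

These notions depend on $\Pi$, which will be clear from the context. If $\varphi$ is zero on $S$ and positive on $\Pi\setminus S$, then
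\begin{equation}\label{eq:face}
F_S\doteq\ini_\varphi F.
\end{equation}

\begin{lem}\label{lem:faces}
Let $S\subseteq\Pi$. Then the following hold.
\begin{enumerate}
\item The element $e^\lambda\chi_S$ is the character of the simple $\lf_S$-module of highest weight $\lambda$. In particular, $\chi_S$ is the product of the $\chi_{T}$ over the connected components $T$ of $S$, and $\chi_S=1$ if and only if $\lambda$ is orthogonal to $S$.
\item If $\alpha\in\Pi$ is non-isotropic, then $\chi_{\{\alpha\}}=1+t_\alpha+\cdots+t_\alpha^N$ with $N=\pair{\lambda}{\alpha}$.
\item If $\beta\in\Pi$ is isotropic, then $\chi_{\{\beta\}}$ is $1$ or $1+t_\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
The sum of the $L_\mu$ with $\mu\in\lambda+\ZZ S$ is the $\lf_S$-module generated by the highest weight vector. It is killed by $\g_\alpha$ for every $\alpha\in\Pi\setminus S$. Thus each of its singular vectors is singular in $L$, and so it is simple. This proves (i). Assertions (ii) and (iii) follow from the description of the simple modules over $\fsl(2)$, $\osp(1|2)$ and $\gl(1|1)$.
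\end{proof}

\subsection{The Duflo--Serganova Functor}
Let $\beta$ be an isotropic root and let $0\neq x\in\g_\beta$. Then $x^2=0$ on every module. Following \cite{DS05}, put $\DS_x(L)=\ker(x|_L)/xL$. This is a module over the Lie superalgebra $\g_x=\DS_x(\g)$. The following theorem is our only deep input on atypical modules.

\begin{thm}[{\cite{Ser11,HW21,GH22,Gor20}; see also \cite[\S12]{GHSS22}}]\label{thm:DS}
If $L$ is atypical, then $\DS_x(L)$ is non-zero and pure. That is, no simple $\g_x$-module occurs in it as a composition factor together with its parity shift.
\end{thm}

For $\gl(m|n)$ and $\osp(m|2n)$, non-vanishing is due to Serganova \cite{Ser11}. Purity is due to Heidersdorf and Weissauer \cite{HW21} and to Gorelik and Heidersdorf \cite[Theorem~B]{GH22}, respectively. For the exceptional superalgebras, $\DS_x(L)$ is computed by Gorelik \cite{Gor20}. The case of $\fsl(m|n)$ reduces to that of $\gl(m|n)$. We need only the following consequence (compare \cite{HR18}).

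\begin{prop}\label{prop:nondivisible}
If $L$ is atypical, then $1+e^\beta$ does not divide $\chi$ for any isotropic root $\beta$.
\end{prop}

\begin{proof}
The parities of the weight spaces of $L$ alternate along each string $\mu+\ZZ\beta$. If $1+e^\beta$ divides $\chi$, then each complex $\bigl(\bigoplus_kL_{\mu+k\beta},x\bigr)$ has superdimension zero, and hence so does its cohomology. Thus the supercharacter of $\DS_x(L)$ vanishes on $\ker\beta\subseteq\h$, which maps onto a Cartan subalgebra of $\g_x$. The supercharacters of the simple $\g_x$-modules, taken up to parity, are linearly independent. This contradicts Theorem~\ref{thm:DS}.
\end{proof}

\section{Balanced Factorizations}\label{sec:balanced}
In this section, $L$ may be typical or atypical. Both cases are needed in the induction, since a face of an atypical character may be typical.

\subsection{Cancellation and Isotropic Edges}
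For an isotropic root $\beta$, we grade $\CC[Q]$ by $\deg_\beta e^\mu=(\mu,\beta)\in\CC$. The element $1+e^\beta$ is homogeneous of degree zero. It is irreducible, because $\beta$ belongs to a base. Thus $\CC[Q]/(1+e^\beta)$ is a graded domain. Note that $1+e^\beta$ divides $F$ if and only if it divides the part of $F$ supported on each coset of $\ZZ\beta$.

\begin{df}
An element $F\in\CC[Q]$ is \emph{balanced} if, for every isotropic root $\beta$, its image in $\CC[Q]/(1+e^\beta)$ is homogeneous or zero. Equivalently, $1+e^\beta$ divides all but at most one of the $\deg_\beta$-homogeneous components of $F$.
\end{df}

\begin{lem}\label{lem:balanced}
The following hold.
\begin{enumerate}
\item The element $\chi$ is balanced.
\item If no $1+e^\beta$ with $\beta$ isotropic divides $\chi$, then every divisor is balanced.
\item If $F$ is a balanced divisor and $S\subseteq\Pi$, then $F_S$ is balanced with respect to $\lf_S$.
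\end{enumerate}
\end{lem}

\begin{proof}
For (i), choose $x\in\g_\beta$ and $y\in\g_{-\beta}$ such that $xy+yx$ acts on $L_\mu$ by $(\mu,\beta)$. If $(\mu,\beta)\neq0$, then the complex $\bigl(\bigoplus_kL_{\mu+k\beta},x\bigr)$ is exact, so its character is divisible by $1+e^\beta$.

For (ii), the grading group is torsion-free and can be totally ordered. Hence every factor of a non-zero homogeneous element of the domain $\CC[Q]/(1+e^\beta)$ is homogeneous.

For (iii), take $\varphi$ as in \eqref{eq:face} and an isotropic root $\beta\in\ZZ S$. Each non-zero homogeneous component of $\ini_\varphi F$ has the form $\ini_\varphi F'$, where $F'$ is the component of $F$ of the same degree. Since $\varphi(\beta)=0$, it is divisible by $1+e^\beta$ whenever $F'$ is.
\end{proof}

\begin{lem}\label{lem:edge}
Let $F$ be a balanced divisor which is not a unit. For every isotropic root $\beta$, there is a base containing $\beta$ for which $F_{\{\beta\}}=1+t_\beta$.
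\end{lem}

\begin{proof}
Let $B$ be the set of isotropic roots $\beta$ such that $F$ is not $\deg_\beta$-homogeneous. We first show that $B$ is non-empty. Otherwise, by \ref{R:isotropic}, the differences of the exponents of $F$ lie in
\[
Q_0=\{\mu\in Q:(\mu,\Delta)=0\},
\]
which is a saturated sublattice containing no root. Choose $\varphi$ that vanishes on $Q_0$ and on no root. Then $F=\ini_\varphi F$ divides the monomial $\ini_\varphi\chi$, a contradiction.

Let $\beta\in B$. Choose an $\RR$-linear map $\ell:\CC\to\RR$ that is injective on the set of degrees occurring in $F$. The components on which $\ell$ is largest and smallest are distinct, so one of them is divisible by $1+e^\beta$. Changing the sign of $\ell$ if necessary, we obtain
\[
\varphi(\beta)=0\qquad\text{and}\qquad 1+e^\beta\mid\ini_\varphi F
\]
for $\varphi(\mu)=\ell((\mu,\beta))$. By \eqref{eq:perturb}, both properties survive a small generic perturbation of $\varphi$ within the hyperplane $\varphi(\beta)=0$. We may thus assume that $\varphi$ vanishes on no roots other than $\pm\beta$. A nearby functional that is positive on $\beta$ then defines a base $\Pi\ni\beta$, and $\varphi$ is positive on $\Pi\setminus\{\beta\}$. By \eqref{eq:face} and Lemma~\ref{lem:faces}~(iii), we have $F_{\{\beta\}}=1+t_\beta$.

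In particular, two exponents of $F$ differ by $\beta$. Hence $B$ contains every isotropic root that is not orthogonal to $\beta$. By \ref{R:isotropic}, it contains all isotropic roots.
\end{proof}

\begin{lem}\label{lem:divisible}
If $1+e^\beta$ divides $\chi$ for some isotropic root $\beta$, then $\chi$ is not a product of two balanced non-units.
\end{lem}

\begin{proof}
Suppose that $\chi=FG$ is such a product, with $1+e^\beta\mid F$. Take the base given by Lemma~\ref{lem:edge} for $G$ and $\beta$. Then $(1+t_\beta)^2$ divides $\chi_{\{\beta\}}$, contrary to Lemma~\ref{lem:faces}~(iii).
\end{proof}

It remains to study $\chi$ under the following condition.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C:atypical} The element $\chi$ is not a unit, and no $1+e^\beta$ with $\beta$ isotropic divides it.
\end{enumerate}
In this case, Lemma~\ref{lem:edge} applies to every prime, by Lemma~\ref{lem:balanced}~(ii).

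\subsection{The Rank Two Case}

\begin{lem}\label{lem:rank-two}
If the rank is two and Condition \ref{C:atypical} holds, then $\chi$ is irreducible in $\CC[Q]$.
\end{lem}

\begin{proof}
There are four isotropic roots $\pm\beta,\pm\gamma$. In the plane $\Hom(Q,\RR)$, each of the equations $\varphi(\beta)=0$ and $\varphi(\gamma)=0$ defines a pair of opposite rays. Say that a divisor $F$ \emph{owns} one of these four rays if $\ini_\varphi F$ is not a monomial for $\varphi$ on that ray. Every prime owns a ray in each pair, by Lemma~\ref{lem:edge}. Each ray is owned by at most one prime, counted with multiplicity, by Lemma~\ref{lem:faces}~(iii).

Suppose that $\chi$ is reducible. Then $\chi\doteq FG$ for two distinct primes, $F$ owns exactly one ray in each pair, and $G$ owns the other two rays.

For the root system of $\fsl(2|1)$, take a base consisting of two isotropic roots. Both are active for $\chi$, so neither is orthogonal to $\lambda$. Both are orthogonal to $\rho$. Hence $L$ is typical, and Theorem~\ref{thm:Kac} contradicts \ref{C:atypical}.

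For $\osp(3|2)$, we have $Q=\ZZ\eps\oplus\ZZ\delta$, and the roots are $\pm\eps,\pm\delta,\pm2\delta,\pm\eps\pm\delta$. The four rays are given by $(\varphi(\eps),\varphi(\delta))=(\pm1,\pm1)$. The two rays owned by $F$ agree in one coordinate. Let $u\in\{e^\eps,e^\delta\}$ be the corresponding variable, and let $v$ be the other one. The reflection $u\mapsto u^{-1}$ carries the rays of $F$ to those of $G$, so it exchanges $F$ and $G$. Complex conjugation of the coefficients preserves ownership, so it fixes the prime $F$. We may therefore assume that $F$ has real coefficients and
\[
\chi\doteq F(u,v)F(u^{-1},v).
\]

Let $f(u)$ be the coefficient of the highest or of the lowest power of $v$ in $F$. By Lemma~\ref{lem:faces}~(ii), we have $f(u)f(u^{-1})\doteq1+u+\cdots+u^N$ for some $N$. If $\zeta\in\CC^\times$ is a root of $f$, then $|\zeta|=1$, and so $f(\zeta^{-1})=\overline{f(\zeta)}=0$. This makes $\zeta$ a double root of $1+u+\cdots+u^N$, which is impossible. Hence $f$ is a monomial.

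Every edge of the Newton polygon of $F$ is parallel to a root. We have just shown that none is parallel to the $u$-axis. Exactly two edges are diagonal, and each of them changes the exponent of $u$ by one. It follows that
\[
F\doteq f_0(v)+uf_1(v)
\]
for non-zero Laurent polynomials $f_0,f_1$. Since $F$ is balanced and \ref{C:atypical} holds, the substitutions $u=-v^{\pm1}$ give
\[
f_0-vf_1=cv^i,\qquad f_0-v^{-1}f_1=c'v^j
\]
with $c,c'\neq0$. Setting $v=\pm1$ shows that $c=c'$ and $i\equiv j\pmod2$. Therefore
\[
f_1=c\,\frac{v^j-v^i}{v-v^{-1}},\qquad f_0=cv^i+vf_1,
\]
and all exponents of $f_0f_1$ have the same parity. Up to a unit, $f_0f_1$ is the leading coefficient of $\chi$ in $u$, which has the form $1+v+\cdots+v^{N'}$. Thus $N'=0$, and $F$ is a binomial. This is a contradiction, because its Newton polygon has edges in both diagonal directions.
\end{proof}

\subsection{The Higher Rank Case}
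In the next three lemmas, we assume that the rank is $r\geq3$, that Condition \ref{C:atypical} holds, and that the following condition holds. It will be supplied by induction.
\begin{enumerate}[label=(C\arabic*),start=2]
\item\label{C:induction} If $\chi=FG$, and $S$ is a proper connected subset of a base containing an isotropic root, then $F_S=1$ or $G_S=1$.
\end{enumerate}
Here it is $S$ that is required to contain an isotropic root. We call a proper subset $S$ of a base \emph{good} if each of its connected components is a single root or contains an isotropic root.

\begin{lem}\label{lem:good}
Let $S$ be a subset of a base, and let $G$ be a prime with $G_S\neq1$.
\begin{enumerate}
\item If $S$ is good, then some root of $S$ is active for $G$.
\item If $F_S=1$ for every other prime $F$, then $s_\alpha G\doteq G$ for every non-isotropic $\alpha\in S$.
\end{enumerate}
\end{lem}

\begin{proof}
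The polynomial $G_S$ divides $\prod_T\chi_T$, where $T$ runs over the components of $S$. These factors involve disjoint sets of variables, so $G_S=\prod_TG_T$. Choose $T$ with $G_T\neq1$. If $T$ is a single root, then (i) holds. Otherwise $G_T=\chi_T$ by \ref{C:induction}, and (i) follows from Lemma~\ref{lem:faces}~(i).

For (ii), the reflection $s_\alpha$ fixes the functional $\varphi$ in \eqref{eq:face}. Hence the prime $s_\alpha G$ also satisfies $(s_\alpha G)_S\neq1$.
\end{proof}

For a base $\Pi$, let $\Acal(\Pi)$ be the set of primes having an active root in $\Pi$.

\begin{lem}\label{lem:one-prime}
The set $\Acal(\Pi)$ is unchanged by odd reflections, and its cardinality does not depend on $\Pi$. If this cardinality is one, then $\chi$ is irreducible in $\CC[Q]$.
\end{lem}

\begin{proof}
Let $\beta\in\Pi$ be isotropic, and let $\alpha\in\Pi$ be active for a prime $G$. Put $S=\{\alpha,\beta\}$ and $S'=r_\beta\Pi\cap\ZZ S$. The same functional can be used in \eqref{eq:face} for $S\subset\Pi$ and for $S'\subset r_\beta\Pi$, so $G_{S'}\neq1$. The set $S'$ has at most two elements and contains $-\beta$, so it is good. Lemma~\ref{lem:good}~(i) gives $G\in\Acal(r_\beta\Pi)$. By symmetry, $\Acal(r_\beta\Pi)=\Acal(\Pi)$. Since also $\Acal(w\Pi)=w\Acal(\Pi)$ for $w\in W$, the cardinality is constant by \ref{R:chain}.

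Now suppose that $\Acal(\Pi)=\{G\}$. We claim that $s_\alpha G\doteq G$ for every non-isotropic $\alpha\in\Pi$. We are free to apply odd reflections that keep $\alpha$ simple. By the two parts of Lemma~\ref{lem:good}, it suffices to reach a base with a good subset that contains $\alpha$ and a root active for $\chi$.

Take a shortest path $\eta_0,\eta_1,\ldots,\eta_d=\alpha$ from the set of isotropic roots of $\Pi$ to $\alpha$. If $d\geq2$, then $\eta_0+\eta_1$ is isotropic by Lemma~\ref{lem:roots}~(i). The odd reflection at $\eta_0$ leaves $\eta_2,\ldots,\eta_d$ unchanged, so it decreases $d$. We may therefore assume that $\alpha$ has an isotropic neighbour $\beta$.

Let $\eta\in\Pi$ be active for $\chi$. If $\{\alpha,\beta,\eta\}\neq\Pi$, then this set is good and we are done. Thus we may assume that
\[
\Pi=\{\alpha,\beta,\eta\},\qquad (\lambda,\alpha)=(\lambda,\beta)=0,\qquad(\lambda,\eta)\neq0.
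\]
The set $\{\alpha,\eta\}$ is good unless $\eta$ is a non-isotropic neighbour of $\alpha$. In this last case, consider the isotropic root $\gamma=s_\alpha\beta=\beta+k\alpha$, where $k\geq1$. Lemma~\ref{lem:roots}~(ii) gives
\[
\pair{\gamma}{\eta}=\pair{\beta}{\eta}+k\pair{\alpha}{\eta}\geq-1.
\]
By \ref{R:base}, this forces $(\beta,\eta)=0$, $k=1$ and $\pair{\gamma}{\eta}=-1$. Hence
\[
r_\beta\Pi=\{-\beta,\gamma,\eta\},\qquad r_\gamma r_\beta\Pi=\{\alpha,-\gamma,\gamma+\eta\},
\]
and the highest weight for the last base is still $\lambda$. The root $\gamma+\eta=s_\eta\gamma$ is isotropic and is not orthogonal to $\lambda$. So $\{\alpha,\gamma+\eta\}$ is the required good subset, and the claim follows.

By the claim and \ref{R:chain}, we have $\Acal(\Pi)=\{G\}$ for every base $\Pi$. Lemma~\ref{lem:edge} then shows that $G$ is the only prime and that $G_{\{\beta\}}=1+t_\beta$ for some base and some isotropic $\beta$. By Lemma~\ref{lem:faces}~(iii), $G$ has multiplicity one in $\chi$.
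\end{proof}

\begin{lem}\label{lem:two-primes}
For every base $\Pi$, the set $\Acal(\Pi)$ has exactly one element.
\end{lem}

\begin{proof}
The set is non-empty, since $\chi$ is not a unit. Suppose that it has at least two elements. By Lemma~\ref{lem:one-prime}, this holds for every base. We first determine the shape of a suitable base, and then estimate one weight multiplicity in two ways.

By Lemma~\ref{lem:edge}, we can choose $\Pi$ with an isotropic root $\alpha_1$ that is active for a prime $F$. Let $G\neq F$ be another element of $\Acal(\Pi)$. By \ref{C:induction}, a shortest path from $\alpha_1$ to any root active for $G$ must contain all of $\Pi$. Hence the graph $\Pi$ is a path
\[
\alpha_1,\alpha_2,\ldots,\alpha_r,
\]
and $\alpha_r$ is active for $G$. If $\alpha_2$ is non-isotropic, we apply the odd reflection at $\alpha_1$. The new base is the path $-\alpha_1,\alpha_1+\alpha_2,\alpha_3,\ldots,\alpha_r$, and its second root is isotropic by Lemma~\ref{lem:roots}~(i). Its first root is active for $F$ by \eqref{eq:face}. The prime $G$ still has an active root, which is $\alpha_r$ by the same argument. We may thus assume that both $\alpha_1$ and $\alpha_2$ are isotropic.

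Put $H=\chi/G$ and $t_i=t_{\alpha_i}$, and replace $\chi,G,H$ by $\chi_\Pi,G_\Pi,H_\Pi$. Applying \ref{C:induction} to $\Pi\setminus\{\alpha_1\}$ and to $\Pi\setminus\{\alpha_r\}$, we obtain
\begin{equation}\label{eq:ends}
H|_{t_1=0}=1,\qquad G|_{t_1=0}=\chi|_{t_1=0},\qquad G|_{t_r=0}=1,\qquad H|_{t_r=0}=\chi|_{t_r=0}.
\end{equation}
In particular,
\begin{equation}\label{eq:middle}
(\lambda,\alpha_i)=0\qquad(1<i<r).
\end{equation}
For a polynomial $P$, write $P[i,j]$ for the coefficient of $t_it_{i+1}\cdots t_j$. We claim that
\begin{equation}\label{eq:extend}
H[1,r]=H[1,r-1],\qquad G[1,r]=G[2,r].
\end{equation}

Suppose first that $\alpha_r$ is isotropic. Put $\mu=\alpha_1+\cdots+\alpha_{r-1}$, and let $t_1\cdots t_{r-1}\,p(t_r)$ be the part of $H$ supported on $-\mu+\ZZ\alpha_r$. Its $\deg_{\alpha_r}$-degree is $-(\alpha_{r-1},\alpha_r)\neq0$. By \eqref{eq:ends}, the part of $H$ supported on $\ZZ\alpha_r$ is $1$, so the component of degree zero is not divisible by $1+t_r$. Since $H$ is balanced, $1+t_r$ divides $p$. Moreover, $H_{\{\alpha_r\}}=1$ and \eqref{eq:perturb} show that $1$ is also the leading term of $H$ for the base $r_{\alpha_r}\Pi$. Hence $H$ is a polynomial in the variables attached to that base as well. The expansion
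\[
\mu+k\alpha_r=\alpha_1+\cdots+\alpha_{r-2}+(\alpha_{r-1}+\alpha_r)+(1-k)(-\alpha_r)
\]
now gives $\deg p\leq1$. Thus $p$ is a constant multiple of $1+t_r$, which is the first identity in \eqref{eq:extend}. The same argument, applied to $G$ and the isotropic root $\alpha_1$, proves the second identity in all cases.

Suppose next that $\alpha_r$ is non-isotropic. Let $j$ be the largest index for which $\alpha_j$ is isotropic, so that $2\leq j<r$. The isotropic root
\[
\gamma=s_{\alpha_{r-1}}\cdots s_{\alpha_{j+1}}\alpha_j
\]
is a combination of $\alpha_j,\ldots,\alpha_{r-1}$ with positive integer coefficients. It is orthogonal to $\lambda$ by \eqref{eq:middle}. Lemma~\ref{lem:roots}~(ii) therefore forces $\langle\alpha_{r-1},\alpha_r^\vee\rangle=-1$. Hence $s=s_{\alpha_r}$ sends $t_1\cdots t_{r-1}$ to $t_1\cdots t_r$. By Lemma~\ref{lem:good}~(ii) with $S=\Pi\setminus\{\alpha_1\}$, we have $sG\doteq G$, and so $sH\doteq H$. Since $s$ preserves the degree in $t_1$ and $H|_{t_1=0}=1$, we have in fact $sH=H$. This completes the proof of \eqref{eq:extend}.

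Let $z$ be a highest weight vector of $L$, and choose non-zero $e_i\in\g_{\alpha_i}$ and $f_i\in\g_{-\alpha_i}$. We have $f_1z\neq0$. For $1<j<r$, the vector $e_jf_j(f_{j-1}\cdots f_1z)$ is a non-zero multiple of $f_{j-1}\cdots f_1z$, because
\[
(\lambda-\alpha_1-\cdots-\alpha_{j-1},\alpha_j)=-(\alpha_{j-1},\alpha_j)\neq0.
\]
By induction, $\chi[1,j]\geq1$ for $1\leq j<r$. Starting from $f_rz\neq0$, we find in the same way that $\chi[j,r]\geq1$ for $1<j\leq r$.

We now expand the coefficient of $t_1\cdots t_r$ in $\chi=HG$. By \eqref{eq:ends}, a product of two non-constant terms contributes only when $t_1$ comes from $H$ and $t_r$ comes from $G$. In that case both coefficients are coefficients of $\chi$, and so they are non-negative. Together with \eqref{eq:extend}, this gives
\begin{equation}\label{eq:lower}
\chi[1,r]\ \geq\ \chi[1,r-1]+\chi[2,r]+\sum_{j=1}^{r-1}\chi[1,j]\,\chi[j+1,r]\ \geq\ r+1.
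\end{equation}

On the other hand, the weight space of weight $\lambda-\alpha_1-\cdots-\alpha_r$ is spanned by the vectors obtained by applying $f_1,\ldots,f_r$ to $z$ in some order. The operators $f_i$ and $f_j$ commute up to sign when $|i-j|\geq2$, and $f_iz=0$ for $1<i<r$ by \eqref{eq:middle}. Such a vector therefore vanishes if some $f_i$ with $1<i<r$ is applied before both $f_{i-1}$ and $f_{i+1}$. Each of the remaining vectors equals, up to sign,
\[
f_j\,(f_{j-1}\cdots f_1)(f_{j+1}\cdots f_r)\,z
\]
for some $1\leq j\leq r$. Hence $\chi[1,r]\leq r$, which contradicts \eqref{eq:lower}.
\end{proof}

We now drop the assumptions made at the start of this subsection.

\begin{prop}\label{prop:balanced}
For every $\g$ in \eqref{eq:list} and every simple $\g$-module $L$, the element $\chi$ is not a product of two balanced non-units. If Condition \ref{C:atypical} holds, then $\chi$ is irreducible in $\CC[Q]$.
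\end{prop}

\begin{proof}
We prove both assertions by induction on the rank. By Lemma~\ref{lem:divisible}, the first follows from the second, so assume \ref{C:atypical}. In rank two, we apply Lemma~\ref{lem:rank-two}.

In higher rank, we verify \ref{C:induction}. Let $\chi=FG$, and let $S$ be as in that condition. If $|S|=1$, the conclusion follows from Lemma~\ref{lem:faces}~(iii). Otherwise, $F_S$ and $G_S$ are balanced by Lemma~\ref{lem:balanced}, and their product $\chi_S$ is, up to a unit, a simple character of $\lf_S$. By \ref{R:Levi} and the induction hypothesis, one of them is a unit, and hence equals $1$. Lemmas~\ref{lem:one-prime} and \ref{lem:two-primes} now show that $\chi$ is irreducible.
\end{proof}

\section{The Irreducibility Theorems}\label{sec:irreducibility}

\subsection{Atypical Characters}
It remains to pass from the root lattice to arbitrary exponents.

\begin{thm}\label{thm:irreducible}
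Let $\g$ be one of the Lie superalgebras \eqref{eq:list}, and let $L$ be a simple $\g$-module with $\dim L>1$. Then $\ch L$ is irreducible in $\CC[\h^*]$ if and only if $L$ is atypical.
\end{thm}

\begin{proof}
If $L$ is typical, then $\ch L$ is reducible by Theorem~\ref{thm:Kac}, since there are two non-proportional isotropic roots. Assume that $L$ is atypical. By Propositions~\ref{prop:nondivisible} and \ref{prop:balanced}, $\chi$ is irreducible in $\CC[Q]$.

Suppose that $\chi$ is reducible in $\CC[\h^*]$. This ring is a domain graded by the torsion-free group $\h^*/\QQ Q$, so the factors of $\chi$ are homogeneous. Hence $\chi$ is reducible in $\CC[Q']$, where $Q'=\frac1kQ$ for some $k\geq1$. The finite group $\Gamma=\Hom(Q'/Q,\CC^\times)$ acts on $\CC[Q']$ by rescaling monomials, and its ring of invariants is $\CC[Q]$.

Let $F$ be an irreducible factor of $\chi$ in $\CC[Q']$, multiplied by a unit so that the coefficient of $e^0$ is $1$. The elements $F_1,\ldots,F_d$ of its $\Gamma$-orbit have the same support and are pairwise non-associate. Their product is a $\Gamma$-invariant factor of $\chi$, so
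\[
\chi\doteq F_1\cdots F_d,\qquad d\geq2.
\]
Let $Q''$ be generated by $Q$ and the exponents of $F$. The stabilizer of $F$ in $\Gamma$ is the annihilator of $Q''/Q$, and therefore
\begin{equation}\label{eq:index}
[Q'':Q]=d.
\end{equation}
Up to translation, the Newton polytope of $\chi$ is $d$ times that of $F$. By Lemma~\ref{lem:edge}, every isotropic root $\beta$ is an edge vector of the former. Hence $\beta/d\in Q''$. If some base contains two isotropic roots, then $[Q'':Q]\geq d^2$, contrary to \eqref{eq:index}.

By \ref{R:two}, only $\g=\osp(3|2)$ remains. Here the elements $(\eps\pm\delta)/d$ generate a subgroup of $Q''/Q$ of order at least $d^2/2$. Thus $d=2$ and
\[
\CC[Q'']=\CC[X^{\pm1},Y^{\pm1}],\qquad X=e^{(\eps+\delta)/2},\quad Y=e^{(\eps-\delta)/2},
\]
with $\chi\doteq F(X,Y)F(-X,-Y)$. Since $Q''\cap\QQ\eps=\ZZ\eps$, the initial forms of these two factors are associates for every non-zero $\varphi$ with $\varphi(\eps)=0$. The corresponding initial form of $\chi$ is then a square up to a unit, so it is a monomial by Lemma~\ref{lem:faces}~(ii). The same holds for $\delta$. Hence the Newton polygon of $F$ is a parallelogram with sides $(\eps\pm\delta)/2$, and $F\doteq1+c_1X+c_2Y+c_3XY$. It follows that
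\[
\chi\doteq1-c_1^2X^2-c_2^2Y^2+c_3^2X^2Y^2+2(c_3-c_1c_2)XY .
\]
The four vertices correspond to highest weights and have multiplicity one. So $c_3=\pm1$ and $c_1c_2=\pm1$, and the coefficient of $XY$ is $0$ or $\pm4$. For the base $\{\eps-\delta,\delta\}$, this coefficient is the multiplicity of $\lambda-(\eps-\delta)-\delta$, which is at most two. It must therefore be zero. But then $\chi\doteq(1+X^2)(1+Y^2)$ is reducible in $\CC[Q]$, a contradiction.
\end{proof}

\begin{rmk}
In Theorem~\ref{thm:irreducible}, one cannot in general replace $\gl(n|n)$ by $\fsl(n|n)$. The standard module of $\fsl(2|2)$ is atypical. Its character is $x_1+x_2+y_1+y_2$, subject to the relation $x_1x_2=y_1y_2$, and
\[
x_1+x_2+y_1+y_2=x_1^{-1}(x_1+y_1)(x_1+y_2).
\]
We make no assertion about $\fsl(n|n)$ for $n\geq3$ or about $\mathfrak{psl}(n|n)$.
\end{rmk}

\subsection{Hook Schur Polynomials}
We recall from \cite{BR87} (see also \cite{CW12}) that $s_\kappa(x_1,\ldots,x_m|y_1,\ldots,y_n)$ is homogeneous of degree $|\kappa|$ and symmetric in each set of variables. It is non-zero exactly when $\kappa_{m+1}\leq n$, and in that case it is the character of a simple $\gl(m|n)$-module. Moreover,
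\begin{equation}\label{eq:cancel}
s_\kappa(x_1,\ldots,x_{m-1},t\,|\,y_1,\ldots,y_{n-1},-t)=s_\kappa(x_1,\ldots,x_{m-1}|y_1,\ldots,y_{n-1}).
\end{equation}

\begin{thm}\label{thm:hook}
Let $m,n\geq1$, and let $\kappa$ be a non-empty partition with $\kappa_m<n$. For all positive integers $a_i,b_j$, the polynomial
\[
s_\kappa\bigl(x_1^{a_1},\ldots,x_m^{a_m}\big|y_1^{b_1},\ldots,y_n^{b_n}\bigr)
\]
is irreducible over $\CC$.
\end{thm}

\begin{proof}
The hypotheses imply that $m+n\geq3$ and that the right-hand side of \eqref{eq:cancel} is non-zero. Hence $s_\kappa$ is not divisible by $x_m+y_n$, and the corresponding simple module is atypical by Theorem~\ref{thm:Kac}. Taking $t=0$ and using symmetry, we see that no variable divides $s_\kappa$. In particular, $s_\kappa$ is not a monomial.

By Theorem~\ref{thm:irreducible}, $s_\kappa$ is irreducible in the ring of Laurent polynomials in the $x_i^{1/a_i}$ and the $y_j^{1/b_j}$. Since none of these variables divides it, it is also irreducible in the corresponding polynomial ring. Renaming the variables gives the assertion.
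\end{proof}

\begin{rmk}
Neither theorem carries over to the queer Lie superalgebra $\mathfrak{q}(n)$ and Schur $Q$-polynomials. For $n\geq3$, the simple $\mathfrak{q}(n)$-module of highest weight $(2,0,\ldots,0)$ is atypical, and its character is
\[
Q_{(2)}(x_1,\ldots,x_n)=2(x_1+\cdots+x_n)^2.
\]
\end{rmk}

\end{document}
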